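\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\M}{\mathfrak M}
\newcommand{\eps}{\varepsilon}
\newcommand{\an}{\mathrm{an}}
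\newcommand{\Hom}{\operatorname{Hom}}

\title[A short proof of non-projectedness]{A short proof that supermoduli spaces are non-projected in every genus $g\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Corr\^ea, Donagi and Noja proved that both parity components of
supermoduli space have nonzero primary obstruction in every genus
$g\geq3$, algebraically and holomorphically. We give a short proof of
their theorem. If the obstruction vanished, every family of spin curves
would carry a certain two-point kernel. We show that there is no such
kernel on an explicit two-dimensional family, obtained by attaching a
small flat handle at a moving point of a curve of genus $g-1$. The
argument is holomorphic throughout and treats both parities at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

From genus three onwards, the moduli space of super Riemann surfaces
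cannot be retracted onto the moduli space of spin curves. The purpose of
this paper is to deduce this from the Riemann--Roch theorem on a single
curve of one genus less, by means of an ordinary plumbing construction.

For $g\geq2$ and $\eps\in\{+,-\}$, write $\M_g^\eps$ for the complex
moduli superstack of smooth unpunctured super Riemann surfaces of genus
$g$ and parity $\eps$. Write $\cS_g^\eps$ for its reduction, the stack
of spin curves of that parity, and $T_\pm$ for the even and odd tangent
bundles along $\cS_g^\eps$. The first obstruction to a projection
$\M_g^\eps\to\cS_g^\eps$, and hence to a splitting, is the primary class
$$
 \omega_2(\M_g^\eps)\in
 H^1\bigl(\cS_g^\eps,\Hom(\textstyle\bigwedge^2T_-,T_+)\bigr).
$$
It has an algebraic and a holomorphic version. We prove the following
theorem of Corr\^ea, Donagi and Noja \cite[Theorem~1.1]{CDN}.

\begin{theorem}[Main theorem]\label{thm:main}
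Let $g\geq3$ and $\eps\in\{+,-\}$. Then
$$
 \omega_2^{\rm alg}(\M_g^\eps)\ne0
 \qquad\text{and}\qquad
 \omega_2^{\rm hol}((\M_g^\eps)^{\an})\ne0.
$$
In particular, $\M_g^\eps$ is neither projected nor split, in either
category.
\end{theorem}

Non-projectedness for $g\geq5$ is due to Donagi and Witten \cite{DW},
and the even case of genus four to Donagi and Noja \cite{DN}. Both
proofs use complete families of branched covers. Corr\^ea and Noja
\cite{CN} treated the stable compactification by attaching an elliptic
tail at a moving point. The proof in \cite{CDN}, which is the only
earlier proof of the full theorem known to us, starts from that boundary
family. It extends a test superscheme into the interior order by order,
using an equivariant obstruction theory with a separate calculation for
each parity. It then shows that the class survives Laurent localisation.
Finally, it passes from the algebraic to the holomorphic statement
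through Satake compactifications of spin-level covers and a comparison
theorem for $H^1$.

We begin instead with the description of $\omega_2$ on the square of the
curve, found by Donagi and Witten \cite{DWAtiyah}. If $\omega_2$
vanishes, each quadratic differential $q$ on a spin curve is the residue
of a kernel $\Phi_q(x,y)$ of weight $(\frac32,\frac32)$, which is linear
in $q$ and holomorphic in moduli. We include a direct proof of this
implication. No supergeometry is needed after it.

To test for a kernel, fix any spin curve $(C,L)$ of genus $g-1$ and
plumb a flat torus to it at a point $p$. If the coordinates on $C$ are
taken from a projective atlas, a change of coordinate merely translates
the torus. The local plumbings therefore glue to a holomorphic family
over a neighbourhood of the zero section of $L^{-1}$. Because $L^{-1}$ is
negative, a kernel on the smooth fibres is meromorphic along the zero
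section. Its leading coefficient is a meromorphic section on $C^3$, in
the variables $(x,y,p)$, with poles only on the diagonals. One
elementary lemma about such sections shows first that the kernel has a
finite limit, and then that the limit has no pole at the node when $q$
has at most a simple pole there. This is absurd if $q$ does have a pole.
The hypothesis $g\geq3$ enters through the inequalities $\deg L>0$ and
$h^0(C,K_C)\geq2$. It cannot be weakened, since both components are
split in genus two; see \cite[Section~1]{CDN}.

Several of these ideas are borrowed. Detecting the obstruction by moving
a point along a complete curve goes back to \cite{DW}, and a version in
terms of the square of the curve is in \cite[Section~4]{DWAtiyah}. The
extension of \cite{DWAtiyah} is tested on an ordinary family of spin
curves in \cite{DN}. The elliptic tail comes from \cite{CN}, and the
removal of poles by examining a leading Laurent coefficient comes from
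\cite{CDN}. What we add is the convergent family of
Proposition~\ref{prop:family} and the use of Lemma~\ref{lem:diagonals}.
Together they make stable supercurves, formal extension, tail characters,
ineffective theta characteristics, the Satake compactification and GAGA
unnecessary. Apart from the basic theory of smooth super Riemann surfaces
and of nodal curves, we use only standard facts about coherent analytic
sheaves \cite{GR} and the topological description of spin parity
\cite{Johnson}.

The sections are arranged as follows. Section~\ref{sec:kernels} derives
the kernel, and Section~\ref{sec:family} constructs the test family.
Section~\ref{sec:poles} proves two lemmas on poles.
Section~\ref{sec:nonvanishing} applies them to the test family and
deduces Theorem~\ref{thm:main}.

\section{Primary classes and two-point kernels}\label{sec:kernels}

This section turns the vanishing of the primary class into a statement
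about ordinary spin curves.

\subsection{Conventions}\label{subsec:conventions}

Let $\cJ$ be the ideal generated by the odd functions on $\M_g^\eps$.
The local algebra sections of
$(\cO/\cJ^3)_{\bar0}\to\cO_{\cS_g^\eps}$ form a torsor under
$\Hom(\bigwedge^2T_-,T_+)$, and $\omega_2$ is the class of this torsor
\cite{Green}, \cite[Section~2.1]{DWAtiyah}. Thus $\omega_2=0$ exactly
when the substack defined by $\cJ^3$ admits a retraction onto
$\cS_g^\eps$. An algebraic retraction can be analytified, so
\begin{equation}\label{eq:hol-alg}
 \omega_2^{\rm hol}\ne0\quad\Longrightarrow\quad\omega_2^{\rm alg}\ne0.
\end{equation}
From now on we work in the analytic category.

For super Riemann surfaces and their moduli we refer to \cite{LR} and
\cite[Section~3]{DW}. A spin curve $(X,\cL)$, with $\cL^2\simeq K_X$,
defines a split super Riemann surface with structure sheaf
$\cO_X\oplus\cL$. In superconformal coordinates $(z\mid\theta)$, its odd
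and even superconformal vector fields are
$$
 G_a=a(z)(\partial_\theta-\theta\partial_z),\qquad
 H_\xi=\xi(z)\partial_z+\tfrac12\xi'(z)\,\theta\partial_\theta,
$$
where $a$ and $\xi$ represent local sections of $\cL^{-1}$ and $T_X$.
Direct calculation gives
\begin{equation}\label{eq:bracket}
 G_aG_b+G_bG_a=-2H_{ab}.
\end{equation}
The fibre of $T_+$ is $H^1(X,T_X)=H^0(X,K_X^2)^\vee$. We normalise the
pairing so that regluing a disc $D$ by a vector field $\xi$, defined
near $\partial D$, gives the functional
$q\mapsto\frac1{2\pi i}\oint_{\partial D}\xi q$.

\subsection{The kernel of a retraction}

\begin{definition}[Kernels]\label{def:kernel}
Let $\pi:X\to V$ be a family of smooth spin curves over a complex
manifold, with spin bundle $\cL$. Put $\cQ=\pi_*K_{X/V}^2$, and let
$\Delta\subset X\times_VX$ be the diagonal. A \emph{kernel} is a
holomorphic bundle map $q\mapsto\Phi_q$ on $X\times_VX$, from the
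pullback of $\cQ$ to $(\cL^3\boxtimes\cL^3)(\Delta)$, such that near
$\Delta$
\begin{equation}\label{eq:residue}
 \Phi_q(x,y)=\frac{q(x)}{x-y}+(\text{holomorphic}).
\end{equation}
Here we use a fibre coordinate $z$ and the frame $\sqrt{dz}$ of $\cL$;
the condition is independent of this choice.
\end{definition}

The next statement follows from \cite[Theorem~3.2]{DWAtiyah}. We prove
it directly, using odd deformations supported at two points, as is
customary in superstring perturbation theory \cite{VV}.

\begin{proposition}[Donagi--Witten]\label{prop:kernel}
If $\omega_2^{\rm hol}((\M_g^\eps)^{\an})=0$, then every family of
smooth spin curves of genus $g$ and parity $\eps$ has a kernel.
\end{proposition}

\begin{proof}
Choose a retraction $r$ as in Section~\ref{subsec:conventions}, and let
$\Lambda=\C[\eta_1,\eta_2]$, with $\eta_1,\eta_2$ odd. A deformation
$\Sigma$ over $\Lambda$ of the split surface of a fibre $X_v$ is a
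$\Lambda$-point of supermoduli space, and this point kills $\cJ^3$. Its
image under $r$ is a point of $\cS_g^\eps$ with values in
$\Lambda_{\bar0}=\C[\eta_1\eta_2]$, that is, a tangent vector
$$
 \kappa(\Sigma)\in H^1(X_v,T_{X_v}).
$$
By construction, $\kappa$ is holomorphic in holomorphic families, and
the substitution $\eta_i\mapsto c_i\eta_i$ multiplies it by $c_1c_2$.
Multiplying a gluing map of $\Sigma$ by $\exp(\eta_1\eta_2H_\xi)$
translates the $\Lambda$-point by $\eta_1\eta_2[\xi]$. Since $dr$ is the
identity on $T_+$, this adds $[\xi]$ to $\kappa(\Sigma)$.

Take distinct points $x,y\in X_v$ and a coordinate $z$ near each, and set
$$
 a=\frac1{z-x},\qquad b=\frac1{z-y},\qquad
 A=\eta_1G_a,\qquad B=\eta_2G_b.
$$
Let $\cO_\Lambda$ be the structure sheaf of the trivial deformation.
Define $\Sigma_{x,y}$ by regluing disjoint discs about $x$ and $y$ by
$e^A$ and $e^B$. Inside the sheaf of meromorphic sections of
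$\cO_\Lambda$, its structure sheaf is $e^A\cO_\Lambda$ near $x$, is
$e^B\cO_\Lambda$ near $y$, and is $\cO_\Lambda$ elsewhere. Since
$\eta_i^2=0$, it depends only on the polar parts of $a$ and $b$. These
lie in $\cL^{-1}(x)|_x=\cL_x^{-3}$ and in $\cL_y^{-3}$. By the scaling
property of $\kappa$, the formula
$$
 \Phi_q(x,y)=\tfrac12\langle\kappa(\Sigma_{x,y}),q\rangle
$$
therefore defines a section of $\cL^3\boxtimes\cL^3$ off $\Delta$. It is
linear in $q$ and holomorphic in all variables.

To verify \eqref{eq:residue}, let $x$ and $y$ lie in one coordinate disc
$D$, and put
$$
 \xi=\frac{a+b}{x-y},\qquad \gamma=e^{A+B}\exp(\eta_1\eta_2H_\xi).
$$
By \eqref{eq:bracket} we have $[A,B]=2\eta_1\eta_2H_{ab}$, whence
$$
 \gamma=e^Ae^B\exp(\eta_1\eta_2H_{\xi-ab})
       =e^Be^A\exp(\eta_1\eta_2H_{\xi+ab}).
$$
Now $ab=(a-b)/(x-y)$. Thus $b$ and $\xi-ab=2b/(x-y)$ are holomorphic at
$z=x$, while $a$ and $\xi+ab=2a/(x-y)$ are holomorphic at $z=y$. It
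follows that $\gamma\cO_\Lambda$ is the structure sheaf of
$\Sigma_{x,y}$ on all of $D$. In other words, $\Sigma_{x,y}$ is obtained
by regluing the single disc $D$ by $\gamma$. Regluing $D$ by $e^{A+B}$
gives instead a family $\Sigma'_{x,y}$ which is holomorphic across
$x=y$. Hence
$$
 2\Phi_q(x,y)-\langle\kappa(\Sigma'_{x,y}),q\rangle
 =\frac1{2\pi i}\oint_{\partial D}\xi q=\frac{q(x)+q(y)}{x-y},
$$
which proves \eqref{eq:residue}.
\end{proof}

\section{A core and a moving elliptic tail}\label{sec:family}

It remains to find, in each parity, a family without a kernel. Fix a
spin curve $(C,L)$ of genus $h=g-1\geq2$, the \emph{core}. Fix also an
elliptic curve $E$ with flat coordinate $u$, the \emph{tail}. Let $Y$ be
a neighbourhood of the zero section in the total space of $L^{-1}$; we
shrink it whenever necessary. Identify the zero section with $C$, and
put $Y^\times=Y\setminus C$. A point of $Y$ is written $(p,s)$, with
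$p\in C$ and $s\in L_p^{-1}$. In a chart $z$ with frame $\sqrt{dz}$ of
$L$, we regard $p$ and $s$ as numbers.

\subsection{Plumbing in a projective atlas}

\begin{proposition}[The test family]\label{prop:family}
There are a family $\pi:X\to Y$ of stable curves of genus $g$ and a line
bundle $\cL$ on $X$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Over the zero section, $X$ is obtained from the constant families
with fibres $C$ and $E$ by identifying the moving point $p\in C$ with
$0\in E$.
\item Over $Y^\times$, the fibres are smooth and $\cL$ is a spin
structure whose parity is opposite to that of $L$.
\item Near the points $x\in C\setminus\{p\}$ of the nodal fibres,
$(X,\cL)$ is identified over $Y$ with the constant family
$(C\times Y,L)$, compatibly with the spin isomorphisms.
\end{enumerate}
\end{proposition}

\begin{proof}
By uniformisation, $C$ has a finite atlas whose coordinate changes are
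M\"obius transformations. We may assume that each chart is a disc whose
coordinate extends past its closure. Over one chart $z$, put $w=z-p$
and perform the usual plumbing \cite[Chapter~III]{Fay}. That is, for
small $\delta>0$ and $|s|<\delta/2$, glue the three pieces
$$
 C\setminus\{|w|\leq\delta/2\},\qquad
 \{wu=-s^2,\ |w|<\delta,\ |u|<\delta\},\qquad
 E\setminus\{|u|\leq\delta/2\}
$$
by means of $w$ and $u$. Let $\cL$ be $L$ on the first piece. On the
union of the other two let it be trivial, with a frame $\tau$, and glue
by $\tau=\sqrt{dz}/w$. For $s\ne0$ we have $du=s^2\,dz/w^2$ on the
middle piece. Hence $\tau^2\mapsto s^{-2}du$ extends $L^2\simeq K_C$ to
a spin isomorphism on the smooth fibres. Decreasing $\delta$ changes
neither the family nor $\cL$ near $s=0$.

Let $\tilde z$ be a second chart. Since it is a M\"obius function of
$z$, we have
$$
 \tilde w=\frac{\lambda^2w}{1+cw},\qquad
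 \sqrt{d\tilde z}=\frac{\lambda\sqrt{dz}}{1+cw},\qquad
 \tilde s=\lambda s,
$$
where $c$ and $\lambda$ are holomorphic functions of $p$ alone, and
$\lambda$ is the transition function of $L$. Set
\begin{equation}\label{eq:translation}
 \tilde u=u-cs^2,\qquad \tilde\tau=\lambda^{-1}\tau.
\end{equation}
Then $\tilde w\tilde u=-\tilde s^{\,2}$ and
$\tilde\tau=\sqrt{d\tilde z}/\tilde w$. The change of $u$ is a
translation, so it is defined on all of $E$. For small $s$, these
formulas and the identity of $(C,L)$ thus give an isomorphism between
the two local families with their line bundles. The cocycle condition
holds on the first piece. It therefore holds everywhere, because the
smooth fibres are connected and dense. The local families glue, and (i)
and (iii) hold by construction.

It remains to compute the parity. A spin structure on a closed surface
defines a quadratic form on homology modulo two, whose value on an
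embedded circle depends only on the spin structure near that circle. The
parity is the Arf invariant of this form \cite{Johnson}. A smooth fibre
is the connected sum of $C$ and $E$, so its form is the orthogonal sum
of those of $(C,L)$ and $(E,\cO_E)$. The Arf invariant is additive and
$\cO_E$ is odd, which gives (ii).
\end{proof}

\subsection{Quadratic differentials on the nodal fibres}

Let $\omega$ be the relative dualising sheaf of $\pi$. On a stable curve
$\omega^2$ has no first cohomology. Hence $\cQ=\pi_*\omega^2$ is a vector
bundle on $Y$ whose formation commutes with base change. Its fibre at
$p\in C$ consists of the pairs $q=(q_C,q_E)$ of quadratic differentials
on $C$ and $E$, with at most double poles at $p$ and $0$, whose
coefficients of $(dw/w)^2$ and $(du/u)^2$ agree.

Let $\cQ_k\subset\cQ|_C$ consist of the pairs in which $q_C$ has a pole
of order at most $k$. Both orders one and two occur at every $p$, by
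Riemann--Roch. The coefficient of a pole of order $k$ lies in the fibre
of $K_C^{2-k}$ at $p$. Also, $q_E$ cannot have just one simple pole. We
obtain a filtration $\cQ_0\subset\cQ_1\subset\cQ_2=\cQ|_C$ by
subbundles, with
\begin{equation}\label{eq:filtration}
 \cQ_0=\bigl(H^0(C,K_C^2)\oplus\C\,du^2\bigr)\otimes\cO_C,\qquad
 \cQ_1/\cQ_0\simeq L^2,\qquad
 \cQ_2/\cQ_1\simeq\cO_C.
\end{equation}

\section{Two bounds on poles}\label{sec:poles}

We shall take the limit of a kernel as $s\to0$. The first lemma of this
section excludes an essential singularity in $s$. The second controls
the leading coefficient.

\subsection{Poles along the zero section}

The following is a standard consequence of the contractibility of the
zero section of a negative line bundle; compare \cite{Grauert}.

\begin{lemma}[Finite pole order]\label{lem:finite-order}
Let $\cF$ be a coherent sheaf on $Y$ which is torsion-free on
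$Y^\times$, and let $\sigma\in H^0(Y^\times,\cF)$. Near each point of
$C$, the section $s^N\sigma$ extends to a section of $\cF$ for some $N$.
\end{lemma}

\begin{proof}
A basis of $H^0(C,L^2)$ defines a map $\rho$ from the total space of
$L^{-1}$ to $\C^h$, quadratic on the fibres. The canonical system of $C$
has no base points and defines a finite map. Hence $\rho$ is proper,
$\rho^{-1}(0)=C$, and all other fibres are finite. We may take $Y$ to be
the inverse image of a ball about $0$, which is a disc bundle over $C$.

Every holomorphic function on $Y^\times$ extends to $Y$. Indeed, the
coefficient of $s^n$ in its fibrewise Laurent expansion is a section of
$L^n$ on $C$, and so vanishes for $n<0$.

By Grauert's direct image theorem, $\rho_*(\cF^\vee)$ is coherent. After
shrinking the ball, it is generated by finitely many sections. These
generate $\cF^\vee$ on $Y^\times$, where $\rho$ is finite. They
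therefore define a map $f:\cF\to\cO_Y^{\oplus l}$ which is injective on
$Y^\times$. By the previous paragraph $f(\sigma)$ extends to $Y$. Its
image in $\operatorname{coker}f$ is supported on $C$, so by the
Nullstellensatz it is locally killed by some $s^N$. Thus
$s^Nf(\sigma)=f(\sigma')$ for a local section $\sigma'$ of $\cF$, and
$\sigma'=s^N\sigma$ off $C$ by injectivity.
\end{proof}

\subsection{Poles along the diagonals}

Write the points of $C^{n+1}$ as $(x_1,\dots,x_n,p)$. Call a meromorphic
section of a vector bundle on $C^{n+1}$ \emph{admissible} if it is
holomorphic wherever these $n+1$ points are distinct. The divisor
$x_i=p$ is a copy of $C^n$, with normal bundle $L^{-2}$ in the variable
$p$. So if an admissible section has a pole of order $k$ along this
divisor, its leading coefficient is a nonzero admissible section on
$C^n$ of the restricted bundle, twisted by $L^{-2k}$ in $p$.

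\begin{lemma}[No poles at the moving point]\label{lem:diagonals}
Let $0\leq n\leq2$ and $j\leq0$, and let $\psi$ be an admissible section
of $(L^3)^{\boxtimes n}\boxtimes L^j$. Then $\psi$ has no pole along any
divisor $x_i=p$. If $j<0$, then $\psi=0$.
\end{lemma}

\begin{proof}
We use induction on $n$. The case $n=0$ holds because $\deg L>0$. Let
$n\geq1$. A pole of order $k\geq2$ along $x_i=p$ would give a nonzero
admissible section of $(L^3)^{\boxtimes(n-1)}\boxtimes L^{j+3-2k}$.
Since $j+3-2k<0$, this contradicts the induction hypothesis. For
distinct $x_1,\dots,x_n$ we therefore have
$$
 \psi(x_1,\dots,x_n,\,\cdot\,)\in H^0\bigl(C,L^j(x_1+\dots+x_n)\bigr).
$$
The space $H^0(C,K_C\otimes L^{-j})$ has dimension $h$ if $j=0$, and
$(1-j)(h-1)$ if $j<0$. In both cases the dimension is at least two, so
$n$ general points impose independent conditions on it. For such points,
Riemann--Roch gives $H^0(C,L^j(x_1+\dots+x_n))=H^0(C,L^j)$. Thus, for
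general $x_1,\dots,x_n$, the section $\psi$ is holomorphic in $p$, and
is zero if $j<0$. Both assertions follow.
\end{proof}

\section{Nonvanishing on smooth supermoduli}\label{sec:nonvanishing}

We now apply the two lemmas to the family of
Proposition~\ref{prop:family}.

\subsection{The limit of a kernel}

\begin{theorem}[No kernel on the test family]\label{thm:no-kernel}
The family of spin curves $(X,\cL)|_{Y^\times}$ has no kernel.
\end{theorem}

\begin{proof}
Suppose that $\Phi$ is a kernel.

\smallskip
\noindent\emph{The leading coefficient.}
Let $\Pi:W=X\times_YX\to Y$ be the projection, let $\cI$ be the ideal of
the diagonal, and put $\cE=\Pi^*\cQ^\vee\otimes(\cL^3\boxtimes\cL^3)$.
Then $\Phi$ is a section over $Y^\times$ of
$\Pi_*\mathcal Hom(\cI,\cE)$. This sheaf is coherent, since $\Pi$ is
proper. It is torsion-free on $Y^\times$, over which $\Pi$ is smooth and
$\cI$ is invertible. By Lemma~\ref{lem:finite-order}, $\Phi$ is a
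meromorphic section of $\cE$ on all of $W$.

Let $Z\simeq C^3$ be the component of $\{s=0\}\subset W$ consisting of
the triples $(x,y,p)$ with $x$ and $y$ on the core. Near the points of
$Z$ where $x\ne p$ and $y\ne p$, Proposition~\ref{prop:family}(iii)
identifies $W$ with $C\times C\times Y$. There $\Phi$ has poles only
along $s=0$ and $x=y$. Let $m\geq0$ be its pole order along $Z$, and set
$$
 \Psi=(s^m\Phi)|_Z.
$$
This restriction is meromorphic on the whole of $Z$. Indeed, the ideal
of denominators of $s^m\Phi$ is coherent and is the unit ideal at a
general point of $Z$. Near any point of $Z$ it therefore has a generator
which does not vanish identically on $Z$. Since $s$ takes values in
$L_p^{-1}$, we conclude that $\Psi$ is an admissible section of
$$
 L^3\boxtimes L^3\boxtimes(\cQ_2^\vee\otimes L^{-m}).
$$

\smallskip
\noindent\emph{The limit is finite.}
Suppose that $m>0$, so that $\Psi\ne0$. By \eqref{eq:filtration}, the
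bundle $\cQ_2^\vee\otimes L^{-m}$ is a successive extension of copies of
$L^{-m}$ and $L^{-m-2}$. Applying Lemma~\ref{lem:diagonals} to each
quotient in turn gives $\Psi=0$. Hence $m=0$. Consequently $(x-y)\Phi$
is holomorphic across $s=0$ near the points $x=y\ne p$, and
\eqref{eq:residue} passes to the limit:
\begin{equation}\label{eq:limit-residue}
 (x-y)\Psi_q(x,y,p)\big|_{y=x}=q_C(x)\qquad(x\ne p).
\end{equation}

\smallskip
\noindent\emph{On $\cQ_1$, the limit has no pole at the node.}
The bundle $\cQ_0$ is trivial. By Lemma~\ref{lem:diagonals} with $n=2$
and $j=0$, the restriction $\Psi|_{\cQ_0}$ has no pole along $x=p$ or
$y=p$. Suppose that $\Psi|_{\cQ_1}$ has a pole of order $k\geq1$ along
one of these divisors. Its leading coefficient then kills $\cQ_0$, and
so factors through $\cQ_1/\cQ_0\simeq L^2$. It is therefore a nonzero
admissible section of
$$
 L^3\boxtimes(L^3\otimes L^{-2}\otimes L^{-2k})=L^3\boxtimes L^{1-2k}.
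$$
This contradicts Lemma~\ref{lem:diagonals} with $n=1$. Thus
$\Psi|_{\cQ_1}$ has no pole along $x=p$ or $y=p$.

\smallskip
\noindent\emph{The contradiction.}
Near a point $p_0\in C$, choose a section $q$ of $\cQ_1$ which generates
$\cQ_1/\cQ_0$. The meromorphic function $(x-y)\Psi_q(x,y,p)$ has no
polar divisor near $(p_0,p_0,p_0)\in C^3$, so it is holomorphic there.
By \eqref{eq:limit-residue}, $q_C(x)$ is then holomorphic at $x=p$. But
$q$ was chosen so that $q_C$ has a simple pole at $p$.
\end{proof}

\subsection{Every genus and both parities}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a curve $C$ of genus $g-1\geq2$ and a theta characteristic $L$ on
it of parity opposite to $\eps$. By Proposition~\ref{prop:family},
$(X,\cL)|_{Y^\times}$ is a family of smooth spin curves of genus $g$ and
parity $\eps$. It has no kernel, by Theorem~\ref{thm:no-kernel}.
Proposition~\ref{prop:kernel} therefore gives
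$\omega_2^{\rm hol}((\M_g^\eps)^{\an})\ne0$, and \eqref{eq:hol-alg}
gives $\omega_2^{\rm alg}(\M_g^\eps)\ne0$. A splitting yields a
projection, and a projection restricts to a retraction of the substack
defined by $\cJ^3$. Hence neither exists, in either category.
\end{proof}

\end{document}
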